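\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sk}{\mathsf{k}}
\newcommand{\m}{\mathfrak m}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\lo}{\ell\ell}
\newcommand{\id}[1]{\langle #1\rangle}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\edim}{edim}

\begin{document}

\title{A Short Proof of the Connected Sum Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
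Ananthnarayan, Celikbas, Laxmi and Yang proved that a Gorenstein Artin local ring is a non-trivial connected sum exactly when some minimal generating set of its maximal ideal splits into two non-empty parts which annihilate each other. We give a short proof which treats equal and mixed characteristic together. It uses no defining ideals: the components are obtained by adjoining an identity to the ideals generated by the two parts and imposing one relation. We then recover the known formulas for the components and their uniqueness in the graded case. Finally, the construction shows that uniqueness fails in general.
\end{abstract}

\maketitle

\section*{Introduction}

This note is about connected sums of Gorenstein Artin local rings. If $R$ and $S$ are two such rings with residue field $\sk$, a connected sum $R\#_\sk S$ is obtained from the fibre product $R\times_\sk S$ by identifying the two socles. The construction goes back to Sah \cite{Sah} and Lescot \cite{Le}, and its general form is due to Ananthnarayan, Avramov and Moore \cite{AAM}.

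Which Gorenstein Artin local rings $Q$ arise in this way? The main theorem of Ananthnarayan, Celikbas, Laxmi and Yang \cite[Theorem 4.3]{ACLY} gives the answer: $Q$ is a non-trivial connected sum if and only if its maximal ideal has minimal generators $y_1,\ldots,y_m,z_1,\ldots,z_n$, with $m,n\geq 1$, such that all $y_iz_j$ are zero.

When $Q$ contains a field, the components can be taken to be the subalgebras $\sk[\y]$ and $\sk[\z]$; see \cite[Remark 4.9]{ACLY}, and \cite[Section 2]{Vr} for graded rings. This case is also accessible through inverse systems (cf.\ \cite{BBKT}). The difficulty lies in mixed characteristic, where such subrings need not exist (Remark \ref{subrings}). The only general proof we know of is the one in \cite{ACLY}, on which the later version \cite[Theorem 3.3]{Gu} also relies. It first works out presentations of fibre products as quotients of regular local rings (\cite[2.3, 2.4]{ACLY}). It then defines $R$ and $S$ by ideals of a regular ring, and compares preimages in that ring of the socles of $R$, $S$, $R\times_\sk S$ and $Q$ (\cite[4.1]{ACLY}).

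We instead take the ideals $I=\id{\y}$ and $J=\id{\z}$ of $Q$ themselves as the maximal ideals of $R$ and $S$. One product computation makes $I\oplus J$ the maximal ideal of a local ring which maps onto $Q$ (Lemma \ref{separate}). The socles of the components, and the kernel of this map, are then visibly copies of $I\cap J$ (Lemma \ref{recognize}). These two lemmas give the criterion, Theorem \ref{main}. The only result we quote for it is the existence of a coefficient ring. Adjoining an identity is a classical operation \cite{Do}, and the idea of building a ring from a coefficient ring and a prescribed maximal ideal is familiar from work on Teter's theorem (cf.\ \cite{Te,HV}).

Sections \ref{Prelim} and \ref{FC} fix notation and definitions. Section \ref{Dec} contains the proof, followed by a derivation of the formulas of \cite{ACLY} for the defining ideals of the components. In Section \ref{Unique} we deduce uniqueness of the components in the graded case, and give a negative answer to \cite[Question 5.2]{ACLY}, which asks whether they are always unique.

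\section{Preliminaries}\label{Prelim}

\subsection{Notation}\hfill
\begin{enumerate}[{\rm a)}]
\item Rings are commutative with identity, and $(T,\m_T,\sk)$ is a Noetherian local ring with its maximal ideal and residue field. We write $\lambda$ for length and $\edim(T)$ for the minimal number of generators of $\m_T$.
\item We abbreviate $y_1,\ldots,y_m$ to $\y$ and $z_1,\ldots,z_n$ to $\z$, and write $\y\cdot\z$ for the set of products $y_iz_j$. Capital letters are used in the same way.
\item For $T$ Artinian, $\soc(T)=(0:_T\m_T)$, and $\lo(T)$ is the largest $i$ with $\m_T^i\neq0$. The ring $T$ is \emph{Gorenstein} if $\lambda(\soc(T))=1$. In that case $\soc(T)$ is the only minimal ideal, so it lies in every non-zero ideal.
\end{enumerate}

\subsection{Coefficient rings}

\begin{theorem}[Cohen]\label{cohen}
For every Artinian local ring $(Q,\m_Q,\sk)$ there are a discrete valuation ring $(W,tW)$ and a local homomorphism $W\to Q$ which induces an isomorphism $W/tW\simeq\sk$.
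\end{theorem}

If $\sk$ has characteristic $p>0$, this is \cite[Theorems 29.1 and 29.2]{Ma}, with $t=p$. Otherwise $Q$ has a coefficient field by \cite[Theorem 28.3]{Ma}, and one takes $W=\sk[[t]]$ with $t\mapsto0$.

\section{Fibre Products and Connected Sums}\label{FC}

\begin{definition}\label{CSdef}
For local rings $(R,\m_R,\sk)$ and $(S,\m_S,\sk)$, the \emph{fibre product} $R\times_\sk S$ consists of the pairs in $R\times S$ whose entries have the same image in $\sk$. It is local, with maximal ideal $\m_R\oplus\m_S$.

Suppose that $R$ and $S$ are Gorenstein Artin and are not fields. A \emph{connected sum} of $R$ and $S$ is a ring
\[
Q=R\#_\sk S=(R\times_\sk S)/\id{\delta_R-\delta_S},
\]
where $\delta_R\in\m_R$ and $\delta_S\in\m_S$ generate the socles. It is \emph{non-trivial} if $\lambda(R),\lambda(S)<\lambda(Q)$. A Gorenstein Artin local ring is \emph{indecomposable} if it is not isomorphic to a non-trivial connected sum.
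\end{definition}

\begin{remark}\label{basic}\hfill
\begin{enumerate}[{\rm a)}]
\item If $(P,\m_P,\sk)$ is local and $\m_P=I'\oplus J'$ for ideals $I'$ and $J'$, then $P\simeq P/J'\times_\sk P/I'$. Indeed, the natural map is bijective on maximal ideals and on residue fields.
\item Since $\lambda(R\#_\sk S)=\lambda(R)+\lambda(S)-2$, a connected sum is non-trivial exactly when $\lambda(R),\lambda(S)\geq3$, that is, when $\lo(R),\lo(S)\geq2$.
\item (Conventions). We have phrased non-triviality as in \cite[Definition 3.2]{Gu}. It implies the condition $R\not\simeq Q\not\simeq S$ of \cite[Definition 3.2]{ACLY}, whose purpose is to exclude components of length two, and the two agree when $R$ and $S$ are $\sk$-algebras. In mixed characteristic the criterion needs the formulation by lengths. For example, $\FF_p[y]/\id{y^3}\,\#_{\FF_p}\,\ZZ/p^2\ZZ$ has length $3$ and characteristic $p^2$, so it is isomorphic to neither component, yet its maximal ideal is $\id{y}$. Also, the generators in \cite[Theorem 4.3]{ACLY} are understood to be minimal, since otherwise one could always take $\z=\{0\}$.
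\end{enumerate}
\end{remark}

\section{The Criterion for Decomposability}\label{Dec}

\subsection{A criterion in terms of the maximal ideal}

The first lemma turns a sum of two ideals with zero product into a direct sum.

\begin{lemma}\label{separate}
Let $(Q,\m_Q,\sk)$ be an Artinian local ring, and let $I$, $J$ be ideals with $I+J=\m_Q$ and $IJ=0$. Then there is a surjection $\pi\colon P\to Q$ of Artinian local rings such that
\begin{equation}\tag{$*$}
\m_P=I'\oplus J'\text{ for ideals $I'$ and $J'$ which $\pi$ maps bijectively onto $I$ and $J$.}
\end{equation}
\end{lemma}

\begin{proof}
Make $Q$ a $W$-algebra as in Theorem \ref{cohen}. Give $M=I\oplus J$ the componentwise multiplication and adjoin an identity over $W$. That is, form the ring $A=W\oplus I\oplus J$ with
\[
(w,y,z)(w',y',z')=(ww',\ wy'+w'y+yy',\ wz'+w'z+zz').
\]
The surjection $A\to Q$, $(w,y,z)\mapsto w\cdot1_Q+y+z$, is a ring homomorphism because $IJ=0$. Write $t\cdot1_Q=a+b$ with $a\in I$ and $b\in J$. Then $e=(t,-a,-b)$ maps to zero, so we get a surjection $\pi\colon P=A/Ae\to Q$.

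For $y\in I$ and $z\in J$ we have
\[
e\cdot(0,y,z)=(0,\ ty-ay,\ tz-bz)=(0,\ by,\ az)=0.
\]
Hence $Ae=We$. The first coordinate of $we$ is $wt$, which is non-zero for $w\neq0$, so $Ae\cap M=0$. Thus $M$ embeds in $P$ as an ideal, with $P/M=W/tW\simeq\sk$. As $M$ is nilpotent and has finite length over $W$, the ring $P$ is Artinian local with maximal ideal $M$. The two summands of $M$ satisfy $(*)$.
\end{proof}

For a Gorenstein ring, any such surjection is a connected sum decomposition.

\begin{lemma}\label{recognize}
Let $Q$, $I$ and $J$ be as in Lemma \ref{separate}, with $Q$ Gorenstein and $I,J\neq0$. If a surjection $\pi\colon P\to Q$ of Artinian local rings satisfies $(*)$, then $R=P/J'$ and $S=P/I'$ are Gorenstein, and $Q\simeq R\#_\sk S$.
\end{lemma}

\begin{proof}
Both $I$ and $J$ contain $\soc(Q)$, and $I\cap J$ is killed by $I+J=\m_Q$. Hence $I\cap J=\soc(Q)$. Choose a generator $\delta$ of this ideal, and let $\delta_R\in I'$ and $\delta_S\in J'$ be its preimages.

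We have isomorphisms of non-zero $P$-modules $\m_R\simeq I'\simeq I$. They carry $\soc(R)$ onto $I\cap\soc(Q)=\id{\delta}$. So $R$ is Gorenstein, is not a field, and has its socle generated by $\delta_R$. The same holds for $S$ and $\delta_S$.

The kernel of $\pi$ lies in $I'\oplus J'$. It consists of the differences $y-z$ with $y\in I'$, $z\in J'$ and $\pi(y)=\pi(z)\in I\cap J=\id{\delta}$. Thus $\ker(\pi)=\id{\delta_R-\delta_S}$. Since $P\simeq R\times_\sk S$ by Remark \ref{basic}(a), we get $Q\simeq R\#_\sk S$.
\end{proof}

The equivalence of (a) and (c) below is \cite[Theorem 4.3]{ACLY}.

\begin{theorem}\label{main}
For a Gorenstein Artin local ring $(Q,\m_Q,\sk)$ the following are equivalent.
\begin{enumerate}[{\rm a)}]
\item $Q$ is isomorphic to a non-trivial connected sum $R\#_\sk S$.
\item There are ideals $I,J\subsetneq\m_Q$ with $I+J=\m_Q$ and $IJ=0$.
\item $\m_Q$ has a minimal generating set $y_1,\ldots,y_m,z_1,\ldots,z_n$ with $m,n\geq1$ and $\y\cdot\z=0$.
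\end{enumerate}
Given {\rm(c)}, one can choose $R$ and $S$ with $\edim(R)=m$ and $\edim(S)=n$.
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b). Let $I$ and $J$ be the images of $\m_R$ and $\m_S$ in $Q$. Then $I+J=\m_Q$ and $IJ=0$. By non-triviality, both have smaller length than $\m_Q$.

(b) $\Rightarrow$ (c). Choose a minimal generating set of $\m_Q$ inside $I\cup J$. Let $\y$ be its elements in $I$, and $\z$ the others. Neither part is empty, since $I,J\neq\m_Q$.

(c) $\Rightarrow$ (a). By minimality, $I=\id{\y}$ and $J=\id{\z}$ differ from $0$ and from $\m_Q$. Lemmas \ref{separate} and \ref{recognize} give $Q\simeq R\#_\sk S$ with $\m_R\simeq I$ and $\m_S\simeq J$ as $P$-modules. Therefore $\lambda(R),\lambda(S)<\lambda(Q)$, and the embedding dimensions are $m$ and $n$.
\end{proof}

This completes the proof of the criterion. The rest of the note draws consequences.

\subsection{The components}

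\begin{remark}\label{subrings}
If $Q$ is a $\sk$-algebra, we may take $W=\sk[[t]]$ with $t\mapsto0$, and $a=b=0$. Then $P=\sk\oplus I\oplus J$, and the components are the subalgebras $\sk+I$ and $\sk+J$ of $Q$.

On the other hand, let $Q=\ZZ/p^3\ZZ\,\#_{\FF_p}\,\ZZ/p^3\ZZ$, and let $y$, $z$ be the images of $(p,0)$, $(0,p)$. The nilpotent element $p=y+z$ belongs to every subring of $Q$, but to neither $\id{y}$ nor $\id{z}$. So neither ideal is the maximal ideal of a subring. In Lemma \ref{separate}, the relation $e=0$ deals with this by making $p$ equal to $a$ in $R$ and to $b$ in $S$.
\end{remark}

Lemma \ref{recognize} also gives the description of the components in \cite[Propositions 4.1 and 4.4]{ACLY}. Recall that a \emph{Cohen presentation} of $Q$ is a surjection $T\to Q$ from a complete regular local ring, with kernel contained in $\m_T^2$. Every Artinian local ring has one, by Cohen's structure theorem.

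\begin{proposition}\label{formulas}
Let $(Q,\m_Q,\sk)$ be a Gorenstein Artin local ring.
\begin{enumerate}[{\rm a)}]
\item Let $T\to Q$ be a Cohen presentation with kernel $K$. Suppose that $\Y,\Z$ minimally generate $\m_T$, with $m,n\geq1$ and $\Y\cdot\Z\subset K$. Set
\[
K_Y=K\cap\id{\Y},\quad K_Z=K\cap\id{\Z},\quad J_R=K_Y+\id{\Z},\quad J_S=K_Z+\id{\Y}.
\]
Then $J_R\cap\id{\Y}=K_Y$ and $J_S\cap\id{\Z}=K_Z$, the rings $R=T/J_R$ and $S=T/J_S$ are Gorenstein Artin, and $Q\simeq R\#_\sk S$.
\item The components of every non-trivial decomposition $Q\simeq R\#_\sk S$ arise as in {\rm(a)}.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) As $\Y,\Z$ is a regular sequence, $\id{\Y}\cap\id{\Z}=\id{\Y\cdot\Z}\subset K$. The two equalities follow by the modular law. Let $I'$ and $J'$ be the images of $\id{\Y}$ and $\id{\Z}$ in $P=T/(K_Y+K_Z)$. By the definition of $K_Y$ and $K_Z$, they map bijectively onto the non-zero ideals $\id{\Y}Q$ and $\id{\Z}Q$. In particular, $P$ is Artinian. The preimages of $J'$ and $I'$ in $T$ are $J_R$ and $J_S$, so $J_R\cap\id{\Y}=K_Y$ gives $I'\cap J'=0$. Now apply Lemma \ref{recognize}.

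(b) Take a Cohen presentation $T\to P=R\times_\sk S$, and let $\Y$ and $\Z$ lift minimal generating sets of $\m_R$ and $\m_S$. By Remark \ref{basic}(b), $\delta_R-\delta_S\in\m_P^2$. So $T\to Q$ is a Cohen presentation, and its kernel $K$ contains $\Y\cdot\Z$. Since $\m_R\to Q$ is injective, the kernel of $T\to R$ meets $\id{\Y}$ in $K_Y$. This kernel lies between $\id{\Z}$ and $\id{\Y}+\id{\Z}$, so it equals $J_R$. The argument for $S$ is symmetric.
\end{proof}

\section{Uniqueness of Decomposition}\label{Unique}

For algebras generated in degree one, the components are subalgebras of $Q$ and can be compared directly. This gives a short route to \cite[Theorem 5.8]{ACLY}. The degree argument below is the one in \cite[Theorem 5.7(b)]{ACLY}; see \cite{Kl} for the corresponding uniqueness result for forms.

\begin{theorem}
Let $Q$, $R_1,\ldots,R_r$ and $S_1,\ldots,S_q$ be standard graded Gorenstein Artin $\sk$-algebras, all of Loewy length $s\geq3$, with the $R_i$ and $S_j$ indecomposable. If
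\[
Q\simeq R_1\#_\sk\cdots\#_\sk R_r\simeq S_1\#_\sk\cdots\#_\sk S_q
\]
as graded rings, then $r=q$ and, after renumbering, $R_i\simeq S_i$ for all $i$.
\end{theorem}

\begin{proof}
Passing from the fibre product of the $R_i$ to $Q$ only identifies their socles, which lie in degree $s\geq3$. So each $R_i$ embeds in $Q$ as the subalgebra $\sk[U_i]$ generated by a non-zero subspace $U_i\subset Q_1$, distinct $U_i$ annihilate each other, $Q_1=\bigoplus_iU_i$, and $Q_2=\bigoplus_iU_i^2$. In the same way, $S_j\simeq\sk[V_j]$ with $Q_1=\bigoplus_jV_j$.

For $v\in Q_1$, let $v_i$ be its component in $U_i$. Take $v\in V_j$ and $w\in V_l$ with $l\neq j$. Then $0=vw=\sum_iv_iw_i$, so $v_iw=v_iw_i=0$ for each $i$. Thus $v_iV_l=0$. The $V_l$-component of $v_i$ therefore kills $V_l$, and hence all of $Q_1$. It lies in $Q_1\cap\soc(Q)=0$. As this holds for every $l\neq j$, we get $v_i\in V_j$, and so $V_j=\bigoplus_i(V_j\cap U_i)$.

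These summands annihilate each other and $S_j$ is indecomposable, so only one is non-zero by Theorem \ref{main}. Hence each $V_j$ lies in some $U_i$, and by symmetry each $U_i$ lies in some $V_j$. Both sums being direct, the two families of subspaces coincide, and so do the subalgebras they generate.
\end{proof}

In \cite[Question 5.2]{ACLY} it is asked whether indecomposable components of Loewy length at least two are unique up to isomorphism for every Gorenstein Artin local ring. The elements $a$ and $b$ in the proof of Lemma \ref{separate} may be replaced by $a+\delta$ and $b-\delta$ for $\delta\in I\cap J$, and this freedom gives a negative answer.

\begin{example}
Let $\sk=\FF_p$ and $s\geq2$, and consider
\[
Q=\sk[y,z]/\id{yz,\ y^s-z^s}\simeq\sk[y]/\id{y^{s+1}}\ \#_\sk\ \sk[z]/\id{z^{s+1}}.
\]
Apply Lemmas \ref{separate} and \ref{recognize} with $I=\id{y}$, $J=\id{z}$, $W=\ZZ_{(p)}$ and $t=p$. As $p\cdot1_Q=0$, we may choose $a=y^s$ and $b=-z^s$. We get $Q\simeq R\#_\sk S$, where $p=y^s\neq0$ in $R$ and $p=-z^s\neq0$ in $S$.

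All four components have Loewy length $s$. Their maximal ideals are principal, so they are indecomposable by Theorem \ref{main}. The first two have characteristic $p$, while $R$ and $S$ have characteristic $p^2$. This example does not address decompositions in which every component is required to contain a field.
\end{example}

\end{document}
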